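\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{eg}[thm]{Example}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lat}{\operatorname{Lat}}
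\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\crv}{\operatorname{K}}
\newcommand{\qand}{\quad\text{and}\quad}

\title{Curvature and invariant subspaces of a non-commuting $n$-tuple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
A row contraction of $n\geq 2$ operators with finite positive curvature invariant is shown to have non-trivial invariant subspaces. If it is pure, then the weakly closed algebra it generates is a copy of the non-commutative analytic Toeplitz algebra, and is hyper-reflexive with distance constant at most $3$. These results come from a Scott Brown type theorem for all absolutely continuous row contractions whose random products do not tend to zero. The theorem also applies to Macaev class perturbations of isometries. An example shows that the curvature invariant cannot be replaced by the Euler characteristic.
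\end{quote}

\bigskip

The curvature invariant of a commuting row contraction is due to Arveson \cite{Arv}. Its non-commutative counterpart $\crv(A)$ was found independently by Kribs \cite{Kri} and Popescu \cite{Pop_curv}, and was proposed as a measure of how free an $n$-tuple $A$ is. The main evidence for this reading lies at one end of the range. A pure contraction of a given finite pure rank has the largest possible curvature exactly when it is a multiple of the tuple of left creation operators. But the invariant takes every positive value, and little is known about what the intermediate values force.

The purpose of this paper is to show that any positive amount of curvature has strong consequences. {\it If $0<\crv(A)<\infty$, then $A$ has non-trivial invariant subspaces. If $A$ is also pure, then the weakly closed algebra it generates is isomorphic to the non-commutative analytic Toeplitz algebra $\fL_n$, completely isometrically and weak-$*$ homeomorphically, and it is hyper-reflexive with distance constant at most $3$.} This is so even though no part of $A$ need be similar to a tuple of isometries.

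The main theorem (Theorem~\ref{main}) has no finiteness assumption. It gives the same conclusions for every absolutely continuous row contraction whose products $A_{i_k}\cdots A_{i_1}$, taken along a random sequence of letters, do not tend strongly to zero. It is a non-commutative counterpart of the theorems on single contractions with large spectrum or isometric functional calculus \cite{BCP,Ber88,Che,BC}, which grew out of Scott Brown's work \cite{Bro}. For $n\geq 2$, the earlier theorems of this strength concern isometries. The creation operators were treated in \cite{AP,DP,Ber98}, absolutely continuous isometric tuples by Kennedy \cite{Ken11,Ken13}, and the hyper-reflexivity of all isometric tuples by Fuller and Kennedy \cite{FK}. For general row contractions, Popescu \cite{Pop_inv} described invariant subspaces through factorizations of the characteristic function and obtained them for certain classes. Negative answers to the transitive algebra problem and the invariant subspace problem on Hilbert space have recently been announced \cite{OAI,Cla}. They are not used here, but they add to the interest of invariants which guarantee invariant subspaces.

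The first section fixes notation, relates curvature to random products, and quotes two results from the theory of dual algebras. The second section is the technical core. It constructs vectors in Fock space which are nearly periodic and yet avoid the places where $A$ fails to be free. The main theorem and its consequences for curvature are in the third section.

The fourth section treats perturbations. It shows that the theorem applies when the operators $I-A_i^*A_i$ lie in the Macaev ideal, and that the vanishing of curvature is unaffected by Schatten class perturbations. The last section contains examples. One of them is a pure contraction of pure rank one with Euler characteristic one and no invariant subspaces.

\begin{note}
Several ideas below are borrowed. Pulling the problem back to Fock space by an intertwiner $X$, and studying $X^*X$, follows \cite{DLP,Ken11}. The averaged isometries in Lemma~\ref{key} are Bercovici's device \cite{Ber98}, and Lemma~\ref{asymptote} is a form of the isometric asymptote of Sz.-Nagy and Foias \cite{SF}. For isometries $X^*X$ is a Toeplitz operator, whereas here it behaves like one only along typical words. Periodic words are never typical. The new step is to replace them by the powers of a random homogeneous polynomial.
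\end{note}

%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%

Throughout, $n\geq 2$ is finite and Hilbert spaces are complex and separable. Let $A=(A_1,\ldots,A_n)$ be a row contraction on $\H$; that is, $\Phi(I)\leq I$, where $\Phi(Y)=\sum_i A_iYA_i^*$. For a word $w=i_1\cdots i_k$ in the unital free semigroup $\F_n$, write $A_w=A_{i_1}\cdots A_{i_k}$ and $|w|=k$. Put $\Delta=(I-\Phi(I))^{1/2}$, and let $\Phi^\infty(I)$ be the strong limit of the decreasing sequence $\Phi^k(I)$.

The tuple $A$ is {\it pure} if $\Phi^\infty(I)=0$, and {\it completely non-coisometric} if $\Phi^\infty(I)$ fixes no non-zero vector. It is a {\it Cuntz contraction} if $\Delta=0$, and its {\it pure rank} is $\rk\Delta$. The curvature invariant and Euler characteristic of \cite{Kri,Pop_curv} are
\[
\crv(A)=(n-1)\lim_{k\to\infty}\frac{\tr(I-\Phi^k(I))}{n^k}
\qand
\chi(A)=(n-1)\lim_{k\to\infty}\frac{\rk(I-\Phi^k(I))}{n^k}.
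\]
The curvature is finite exactly when $\tr\Delta^2<\infty$.

Fock space $\H_n=\ell^2(\F_n)$ has orthonormal basis $\{\xi_w\}$ and vacuum vector $\xi_e$. The left and right creation operators are $L_i\xi_w=\xi_{iw}$ and $R_i\xi_w=\xi_{wi}$, and $Q_k$ is the projection onto $\spn\{\xi_w:|w|<k\}$. The unital \wot-closed algebra generated by the $L_i$ is $\fL_n$. The symbols $L_w$, $Q_k$ and $f\in\fL_n$ will also denote the ampliations of these operators to $\H_n\otimes\bbC^r$. A vector supported on finitely many words is a {\it polynomial}, and the greatest length of these words is its degree. For a polynomial $p=\sum p_w\xi_w$ in $\H_n$, put $L_p=\sum p_wL_w$.

Three standard facts are needed. The map $p(L)\mapsto p(A)$ on polynomials is completely contractive \cite{Pop_vN}. Each $f\in\fL_n$ is the strong limit of its Ces\`aro means, which are polynomials in $L$ and depend completely contractively on $f$. Each weak-$*$ continuous functional on $\fL_n$ of norm less than one has the form $f\mapsto(fa,b)$ with $\|a\|,\|b\|\leq1$. The last two facts are from \cite{DP}.

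A bounded operator $X:\H_n\otimes\bbC^r\to\H$ is an {\it intertwiner} if $XL_i=A_iX$ for all $i$. The same word is used for maps between multiples of Fock space which commute with the $L_i$.

\begin{defn}
A vector $z\in\H$ is {\bf bounded} if $\xi_w\mapsto A_wz$ extends to a bounded operator from $\H_n$ to $\H$. The closure of the set of bounded vectors is $\H_{ac}$, and $A$ is {\bf absolutely continuous} if $\H_{ac}=\H$.
\end{defn}

This agrees with the usage in \cite{DLP,MS}. The bounded vectors form a linear manifold. It is invariant, because the operator attached to $A_iz$ is the operator attached to $z$ composed with $R_i$. The restriction of $A$ to $\H_{ac}$ is therefore absolutely continuous.

\begin{lem}\label{calculus}
Let $A$ be a row contraction.
\begin{itemize}
\item[$(i)$] The range of $\Delta$ consists of bounded vectors. If $A$ is completely non-coisometric, in particular if it is pure, then the subspaces $A_w\Delta\H$ span $\H$ and $A$ is absolutely continuous.
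\item[$(ii)$] If $A$ is absolutely continuous, then the polynomial calculus extends to a weak-$*$ continuous, completely contractive homomorphism $f\mapsto f(A)$ on $\fL_n$, and $f(A)X=Xf$ for every intertwiner $X$.
\end{itemize}
\end{lem}

\Prf
Part $(i)$ follows from the identity $\sum_w A_w\Delta^2A_w^*=I-\Phi^\infty(I)$. For $(ii)$, let $f_k$ be the Ces\`aro means of $f$. Then $\|f_k(A)\|\leq\|f\|$, and $f_k(A)X=Xf_k$ converges strongly to $Xf$ for every intertwiner $X$. The ranges of the intertwiners contain the bounded vectors, so $f_k(A)$ converges strongly to an operator $f(A)$ with $f(A)X=Xf$. This defines a completely contractive homomorphism. The functional $f\mapsto(f(A)X\zeta,y)=(f\zeta,X^*y)$ is weak-$*$ continuous. By norm approximation, so is $f\mapsto\tr(f(A)C)$ for every trace class operator $C$.
\bx

Write $\bbE_{|w|=k}$ for the average over the $n^k$ words of length $k$, and put $\Psi(Y)=\frac1n\sum_iA_i^*YA_i$. The operators $\Psi^k(I)$ decrease to a limit $\Psi^\infty(I)$, and
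\[
(\Psi^\infty(I)x,x)=\lim_{k\to\infty}\bbE_{|w|=k}\|A_wx\|^2 .
\]

\begin{defn}
A row contraction is {\bf stable} if $\Psi^\infty(I)=0$. Equivalently, for each vector $x$ one has $A_{i_k}\cdots A_{i_1}x\to0$ for almost every sequence of independent, uniformly distributed letters.
\end{defn}

Curvature measures the failure of stability on the defect space.

\begin{lem}\label{curv}
Suppose $\crv(A)<\infty$. Then $\crv(A)=\tr(\Delta\Psi^\infty(I)\Delta)$. Hence if $\crv(A)>0$, the restriction of $A$ to $\H_{ac}$ is not stable. If $A$ is completely non-coisometric, then $\crv(A)=0$ if and only if $A$ is stable.
\end{lem}

\Prf
The numbers $t_j=\tr(\Delta\Psi^j(I)\Delta)$ decrease to $\tr(\Delta\Psi^\infty(I)\Delta)$, and
\[
\tr(I-\Phi^k(I))=\sum_{j<k}\tr\Phi^j(\Delta^2)=\sum_{j<k}n^jt_j .
\]
This gives the formula. The kernel of $\Psi^\infty(I)$ is invariant for $A$, since $\Psi$ fixes $\Psi^\infty(I)$. The other statements now follow from Lemma~\ref{calculus}$(i)$.
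\bx

For a weak-$*$ closed algebra $\fA\subseteq\B(\H)$, let $[x\otimes y]$ be the functional $B\mapsto(Bx,y)$ on $\fA$.

\begin{defn}
The algebra $\fA$ has {\bf property} $X_{0,1}$ if the following holds. For every weak-$*$ continuous functional $\varphi$ on $\fA$ with $\|\varphi\|\leq1$, all $z_1,\ldots,z_q\in\H$ and every $\eps>0$, there are $x,y$ in the unit ball of $\H$ such that
\[
\|\varphi-[x\otimes y]\|<\eps,\quad \|[z_j\otimes y]\|<\eps \qand \|[x\otimes z_j]\|<\eps \quad (1\leq j\leq q).
\]
\end{defn}

The first part of the next theorem is due to Bercovici, Foias and Pearcy \cite[Chapter 3]{BFP}, and the second to Bercovici \cite{Ber98}.

\begin{thm}\label{dual}
Let $\fA$ be a unital weak-$*$ closed algebra with property $X_{0,1}$.
\begin{itemize}
\item[$(i)$] For any weak-$*$ continuous functionals $\varphi_{ij}$ on $\fA$, where $i,j\geq1$, there are vectors $x_i,y_j$ with $[x_i\otimes y_j]=\varphi_{ij}$ for all $i,j$.
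\item[$(ii)$] $\fA$ is hyper-reflexive with distance constant at most $3$. That is, for all $B\in\B(\H)$,
\[
\dist(B,\fA)\leq3\sup_{P\in\Lat\fA}\|P^\perp BP\| .
\]
\end{itemize}
\end{thm}

%%%%%%%%%%%%%
\section{Periodic Vectors}
%%%%%%%%%%%%%

In this section $\K=\H_n\otimes\bbC^r$, and $X:\K\to\H$ is a fixed intertwiner with $\Psi^\infty(I)X\neq0$. Put $D=X^*X$. The aim is to find a copy of Fock space in $\K$ whose first few levels consist of approximate eigenvectors of $D$, and which is almost periodic. The first lemma says that $D$ commutes with the creation operators along typical long words.

\begin{lem}\label{asymptote}
There is a constant $c>0$ with the following property. For every $\eta>0$ there is a polynomial $\zeta\in\K$ of norm one such that
\begin{itemize}
\item[$(i)$] $\displaystyle\lim_{m\to\infty}\bbE_{|g|=m}\|(D-c)L_g\zeta\|^2<\eta^2$, and
\item[$(ii)$] the numbers
$\displaystyle\beta_m=\sup_{l\geq0}\,\bbE_{|w|=l}\,\bbE_{|g|=m}\|(DL_w-L_wD)L_g\zeta\|^2$
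tend to zero as $m\to\infty$.
\end{itemize}
\end{lem}

\Prf
Let $\G_m$ be the space of $\K$-valued functions on the words of length $m$, with norm $\|F\|^2=\bbE_{|g|=m}\|F(g)\|^2$. Embed $\G_m$ isometrically in $\G_{m+1}$ by sending $F$ to the function $ig\mapsto L_iF(g)$. Let $\G$ be the completion of the union of these spaces, and $\Pi_m$ the projection of $\G$ onto $\G_m$. A vector $\zeta\in\K=\G_0$ is represented in $\G_m$ by the function $g\mapsto L_g\zeta$.

Let $D_m$ be the operator on $\G$ which applies $D$ pointwise on $\G_m$ and vanishes on $\G_m^\perp$. For $F\in\G_m$,
\[
(D_{m+l}F,F)=\bbE_{|w|=l}\,\bbE_{|g|=m}\|A_wXF(g)\|^2,
\]
which decreases with $l$. Since $0\leq D_m\leq\|D\|$, the $D_m$ converge weakly to a positive operator $\widehat D$, and $\Pi_m\widehat D\Pi_m\leq D_m$. The positive operators $D_m-\Pi_m\widehat D\Pi_m$ are uniformly bounded and tend weakly to zero, so they tend strongly to zero. Hence $D_m\to\widehat D$ strongly. In particular, for every $\zeta\in\K$ the sequence $D_m\zeta$ is Cauchy. This proves $(ii)$ for every $\zeta$, because
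\[
\|D_{m+l}\zeta-D_m\zeta\|^2=\bbE_{|w|=l}\,\bbE_{|g|=m}\|DL_wL_g\zeta-L_wDL_g\zeta\|^2 .
\]

Put $c=\|\widehat D\|$. It is positive, since $(\widehat D\zeta,\zeta)=(\Psi^\infty(I)X\zeta,X\zeta)$ for $\zeta\in\K$. For such $\zeta$, the limit in $(i)$ equals $\|(\widehat D-c)\zeta\|^2$. As $c$ lies in the spectrum of $\widehat D$, there is a function $F$ in some $\G_m$, with polynomial values, such that $\|(\widehat D-c)F\|<\eta\|F\|$. Regarding each value $F(g)$ as an element of $\G_0$, one has
\[
\|(\widehat D-c)F\|^2=\lim_{l\to\infty}\bbE_{|g|=m}\,\bbE_{|w|=l}\|(D-c)L_wF(g)\|^2
=\bbE_{|g|=m}\|(\widehat D-c)F(g)\|^2 .
\]
Thus $\|(\widehat D-c)F(g)\|<\eta\|F(g)\|$ for some $g$. Take $\zeta=F(g)/\|F(g)\|$.
\bx

Let $\E_m=\spn\{\xi_g:|g|=m\}$. If $\gamma$ is a unit vector in $\E_m$, then $L_\gamma$ is an isometry. Polynomials which are not homogeneous can be handled by inserting a marker word.

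\begin{lem}\label{marker}
Let $s\geq1$, and let $v$ be the word $21^s2$.
\begin{itemize}
\item[$(i)$] If $\rho\in\H_n$ is a polynomial of norm one and degree at most $s$, then $L_\rho L_v$ is an isometry.
\item[$(ii)$] If $\zeta\in\K$ is a polynomial of norm one and degree at most $s$, and $\gamma\in\E_m$ is a unit vector, then the vectors $L_wL_vL_\gamma\zeta$, for $w\in\F_n$, are orthonormal.
\end{itemize}
\end{lem}

\Prf
Two occurrences of $v$ in a word cannot begin at positions which differ by a number between $1$ and $s$. Otherwise the first letter of the later one would fall in the block $1^s$ of the earlier one. Consequently no word $tv$ with $|t|\leq s$ is an initial segment of another such word. The isometries $L_{tv}$ therefore have orthogonal ranges, which gives $(i)$.

The vectors in $(ii)$ have norm one. If the supports of two of them meet, then $wvgt=w'vg't'$ with $|g|=|g'|=m$ and $|t|,|t'|\leq s$. The lengths of $w$ and $w'$ differ by at most $s$. Hence they are equal, and $w=w'$.
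\bx

A repeated word $gg\cdots g$ lies in an exponentially small set, about which Lemma~\ref{asymptote} says nothing. By contrast, the powers of a random vector are as well spread out as independent words, up to a constant which does not depend on $m$.

\begin{lem}\label{moment}
Let $\gamma$ be uniformly distributed on the unit sphere of $\E_m$, and let $Z$ be a linear map from $\E_m^{\otimes j}$ to a Hilbert space. Then
\[
\bbE_\gamma\|Z\gamma^{\otimes j}\|^2\leq j!\;\bbE_{|g_1|=m}\cdots\bbE_{|g_j|=m}\|Z(\xi_{g_1}\otimes\cdots\otimes\xi_{g_j})\|^2 .
\]
\end{lem}

\Prf
Put $N=n^m$. The mean of the projection onto $\gamma^{\otimes j}$ has trace one, is supported on the symmetric tensors, and commutes with the unitary group of $\E_m$. By Schur's lemma it is $\binom{N+j-1}{j}^{-1}$ times the projection onto the symmetric tensors. So it is at most $j!\,N^{-j}I$. Now take the trace against $Z^*Z$.
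\bx

These three facts combine to give the required copy of Fock space. Let $e_1,\ldots,e_r$ be the standard basis of $\bbC^r$, and put $\omega_j=\xi_e\otimes e_j$.

\begin{lem}\label{key}
Let $c$ be the constant of Lemma~\ref{asymptote}. Let $d$ and $h$ be positive integers, and let $\delta>0$. For every sufficiently large $m$ there is an isometric intertwiner $J:\H_n\to\K$ such that
\begin{itemize}
\item[$(i)$] $Q_mJ=0$;
\item[$(ii)$] $|(f\omega_j,Jb)|\leq2h^{-1/2}\|f\|\,\|b\|$ for $f\in\fL_n$, $b\in\H_n$ and $1\leq j\leq r$;
\item[$(iii)$] $\|(D-c)JQ_d\|\leq\delta$.
\end{itemize}
\end{lem}

\Prf
Put $k=h^2$, and choose $\eta>0$ with $4\eta^2k\rk Q_d\leq\delta^2$, where the rank is taken on $\H_n$. Let $\zeta$ be given by Lemma~\ref{asymptote}. Choose distinct words $u_1,\ldots,u_r$ of one length, all ending in the letter $1$, and define
\[
U:\K\to\H_n,\qquad U(\xi_w\otimes e_j)=\xi_{wu_j}.
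\]
This is an isometric intertwiner with $U^*R_2=0$. Put $\rho=U\zeta$. Choose $s\geq 1$ at least as large as the degrees of $\rho$ and $\zeta$, and put $v=21^s2$. None of these choices depends on $m$.

Let $\gamma$ be a unit vector in $\E_m$. By Lemma~\ref{marker}, the formula $W\xi_w=L_wL_vL_\gamma\zeta$ defines an isometric intertwiner $W:\H_n\to\K$. Then
\[
\Theta=WU:\K\to\K \qand V=WR_2:\H_n\to\K
\]
are isometric intertwiners with $\Theta^*V=0$. The isometries $\Theta^lV$, for $l\geq0$, thus have pairwise orthogonal ranges, and
\[
J=k^{-1/2}\sum_{l=0}^{k-1}\Theta^lV
\]
is an isometric intertwiner. Its range lies in the range of $W$, so $(i)$ holds.

For $0\leq t<h$ one has $\Theta^{*t}J=k^{-1/2}\sum_{l=0}^{k-1-t}\Theta^lV$, and hence
\[
\|\Theta^{*t}J-J\|=(t/k)^{1/2}\leq h^{-1/2}.
\]
Since $\Theta$ commutes with $f\in\fL_n$, it follows that
\[
|(f\Theta^t\omega_j,Jb)-(f\omega_j,Jb)|\leq h^{-1/2}\|f\|\,\|b\| .
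\]
The vectors $\Theta^t\omega_j$ are orthonormal, because $\omega_j$ is orthogonal to the range of the isometry $\Theta$. Their average over $0\leq t<h$ therefore has norm $h^{-1/2}$. Averaging the last inequality gives $(ii)$. Thus $(i)$ and $(ii)$ hold for every $\gamma$.

To obtain $(iii)$, choose $\gamma$ at random as in Lemma~\ref{moment}. Fix a word $u$ with $|u|<d$ and an integer $0\leq l<k$. For every polynomial $p\in\H_n$,
\[
\Theta L_pL_\gamma\zeta=WL_pL_\gamma\rho=L_p(L_\gamma L_\rho L_v)L_\gamma\zeta .
\]
So by induction
\[
\Theta^lV\xi_u=ML_\gamma\zeta,\qquad\text{where}\quad M=L_{u2v}(L_\gamma L_\rho L_v)^l .
\]
The operator $M$ is an isometry by Lemma~\ref{marker}. Therefore
\begin{equation}\label{split}
\|(D-c)\Theta^lV\xi_u\|\leq\|(D-c)L_\gamma\zeta\|+\|(DM-MD)L_\gamma\zeta\| .
\end{equation}
By Lemma~\ref{moment} with $j=1$ and Lemma~\ref{asymptote}$(i)$, the first term on the right has root mean square less than $\eta$ for large $m$.

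For the second term, expand each factor $L_\rho$ into words. This writes $M$ as a finite linear combination of operators
\[
M'=L_{t_0}L_\gamma L_{t_1}\cdots L_\gamma L_{t_l},
\]
in which the words $t_0,\ldots,t_l$ and the coefficients do not depend on $m$ or $\gamma$. For one such term, $(DM'-M'D)L_\gamma\zeta=Z\gamma^{\otimes(l+1)}$, where
\[
Z(\xi_{g_1}\otimes\cdots\otimes\xi_{g_l}\otimes\xi_g)=(DL_w-L_wD)L_g\zeta,
\qquad w=t_0g_1t_1\cdots g_lt_l .
\]
Put $\tau=|t_0|+\cdots+|t_l|$. As $g_1,\ldots,g_l$ vary, the words $w$ are distinct, and they make up a proportion $n^{-\tau}$ of all the words of length $lm+\tau$. By Lemma~\ref{moment},
\[
\bbE_\gamma\|(DM'-M'D)L_\gamma\zeta\|^2\leq(l+1)!\;n^{\tau}\beta_m .
\]
This tends to zero as $m\to\infty$ by Lemma~\ref{asymptote}$(ii)$. Hence the second term in \eqref{split} tends to zero in root mean square.

For large $m$, then, the left side of \eqref{split} has mean square at most $4\eta^2$ for each of the finitely many pairs $(u,l)$. So there is a $\gamma$ for which
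\[
\sum_{|u|<d}\,\sum_{l=0}^{k-1}\|(D-c)\Theta^lV\xi_u\|^2\leq4\eta^2k\rk Q_d\leq\delta^2 .
\]
For this $\gamma$, the Cauchy--Schwarz inequality gives $(iii)$.
\bx

%%%%%%%%%%%%%
\section{Freeness and Invariant Subspaces}
%%%%%%%%%%%%%

The copies of Fock space just constructed are now carried into $\H$. Their periodicity gives one of the two vanishing conditions in property $X_{0,1}$, and their depth gives the other.

\begin{thm}\label{main}
Let $A=(A_1,\ldots,A_n)$, with $n\geq2$, be an absolutely continuous row contraction which is not stable. Let $\fA$ be the unital \wot-closed algebra it generates.
\begin{itemize}
\item[$(i)$] The map $f\mapsto f(A)$ is a completely isometric isomorphism and a weak-$*$ homeomorphism of $\fL_n$ onto $\fA$.
\item[$(ii)$] $\fA$ has property $X_{0,1}$. In particular, every weak-$*$ continuous functional on $\fA$ is a vector functional.
\item[$(iii)$] $\fA$ is hyper-reflexive with distance constant at most $3$.
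\item[$(iv)$] There are invariant subspaces $\N\subseteq\M$ with $\dim(\M\ominus\N)=\infty$ such that every closed subspace between them is invariant.
\end{itemize}
\end{thm}

\Prf
Let $z_1,\ldots,z_r$ be bounded vectors, at least one of which is not in the kernel of $\Psi^\infty(I)$. By hypothesis, any finite set of bounded vectors can be enlarged to such a set. The formula $X(\xi_w\otimes e_j)=A_wz_j$ defines an intertwiner to which the previous section applies. The constant $c>0$ depends only on $X$. Given $d$, $h$, $\delta$ and a large $m$, let $J$ be as in Lemma~\ref{key}, and put
\[
Y=c^{-1/2}XJQ_d:\H_n\to\H .
\]

Let $f\in\fL_n$ with $\|f\|\leq1$. Since $f(A)XJ=XJf$,
\[
Y^*f(A)Y=c^{-1}(DJQ_d)^*JfQ_d .
\]
Lemma~\ref{key}$(iii)$ therefore gives
\begin{equation}\label{est1}
\|Y^*f(A)Y-Q_dfQ_d\|\leq\delta/c,\qquad\text{and so}\qquad\|Y\|^2\leq1+\delta/c .
\end{equation}
Let $a$ and $b$ be in the unit ball of $Q_d\H_n$. One has $z_j=X\omega_j$, and so $(f(A)z_j,Yb)=c^{-1/2}(f\omega_j,DJb)$. By parts $(ii)$ and $(iii)$ of Lemma~\ref{key},
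\begin{equation}\label{est2}
|(f(A)z_j,Yb)|\leq2(c/h)^{1/2}+\delta c^{-1/2}.
\end{equation}
Also $(f(A)Ya,z_j)=c^{-1/2}(Jfa,X^*z_j)$. By Lemma~\ref{key}$(i)$,
\begin{equation}\label{est3}
|(f(A)Ya,z_j)|\leq c^{-1/2}\|(I-Q_m)X^*z_j\| .
\end{equation}
All three error terms are independent of $f$. They can be made arbitrarily small by choosing $h$ large, $\delta$ small, and then $m$ large.

Apply \eqref{est1} to the entries of a matrix $[f_{ij}]$ over $\fL_n$. Letting $\delta\to0$ shows that $\|[f_{ij}(A)]\|\geq\|[Q_df_{ij}Q_d]\|$ for every $d$. Hence the functional calculus is completely isometric. It is weak-$*$ continuous, so by the Krein--\v{S}mulian theorem it is a weak-$*$ homeomorphism onto a weak-$*$ closed algebra $\fA_0$. The preduals of $\fL_n$ and $\fA_0$ are thereby identified isometrically.

The functionals $f\mapsto(fa,b)$, with $a$ and $b$ polynomials of norm at most one, are norm dense in the unit ball of this predual. The bounded vectors are dense in $\H$. So it is enough to check property $X_{0,1}$ for these functionals and for bounded vectors $z_j$. Choose $d$ larger than the degrees of $a$ and $b$, and put
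\[
x=(1+\delta/c)^{-1/2}Ya \qand y=(1+\delta/c)^{-1/2}Yb .
\]
Then \eqref{est1}, \eqref{est2} and \eqref{est3} give the three required estimates. Thus $\fA_0$ has property $X_{0,1}$. By Theorem~\ref{dual} it is hyper-reflexive, and in particular \wot-closed. Polynomials in $A$ are strongly dense in $\fA_0$, so $\fA_0=\fA$. This proves $(i)$, $(ii)$ and $(iii)$.

Finally, apply Theorem~\ref{dual}$(i)$ to multiples of the functional $f\mapsto(f\xi_e,\xi_e)$. It yields vectors $x_i,y_j$, for $i,j\geq1$, with
\[
(x_i,y_j)=\delta_{ij}\qand(A_wx_i,y_j)=0\quad\text{for }|w|\geq1 .
\]
Let $\M$ be the closed span of all the $A_wx_i$, and $\N$ the closed span of those with $|w|\geq1$. The $y_j$ are orthogonal to $\N$, so the $x_i$ are linearly independent modulo $\N$. Each operator of the tuple maps $\M$ into $\N$, and $(iv)$ follows.
\bx

The consequence for the curvature invariant is immediate from Lemmas~\ref{calculus} and \ref{curv}.

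\begin{cor}\label{positive}
Let $A$ be a row contraction with $0<\crv(A)<\infty$. Then Theorem~\ref{main} applies to the restriction of $A$ to $\H_{ac}$. In particular, $A$ has non-trivial invariant subspaces. If $A$ is pure, or more generally completely non-coisometric, then the theorem applies to $A$ itself.
\end{cor}

The theorem also limits the form of any row contraction without invariant subspaces.

\begin{cor}\label{dichotomy}
A row contraction with no non-trivial invariant subspace is either stable or a Cuntz contraction.
\end{cor}

\Prf
If $\Delta\neq0$, then the invariant subspace $\H_{ac}$ is non-zero by Lemma~\ref{calculus}, so it is all of $\H$. By Theorem~\ref{main}$(iv)$, the tuple must be stable.
\bx

\begin{rem}
Isometries are never stable. So Theorem~\ref{main} contains Kennedy's theorem that an absolutely continuous isometric tuple generates a hyper-reflexive copy of $\fL_n$ \cite{Ken11,Ken13}. The assumption $n\geq2$ is essential. Multiplication by $z$ on $L^2$ of a proper closed arc of the circle is absolutely continuous and not stable, but its functional calculus is not isometric.
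\end{rem}

%%%%%%%%%%%%%%%%%
\section{Perturbations}\label{S:pert}
%%%%%%%%%%%%%%%%%

Small operators have little effect along random words, since the $n^k$ vectors $A_wx$ with $|w|=k$ cannot all stay close to a subspace of low dimension. The following estimate makes this precise.

\begin{lem}\label{decay}
Let $A$ be a row contraction, and let $C$ be a positive compact operator with eigenvalues $s_1\geq s_2\geq\cdots$. Then
\[
\|\Psi^k(C)\|\leq n^{-k}(s_1+\cdots+s_{n^k}).
\]
\end{lem}

\Prf
Let $x$ be a unit vector and $xx^*$ the projection onto it. Then $(\Psi^k(C)x,x)=n^{-k}\tr(C\,\Phi^k(xx^*))$, and $\Phi^k(xx^*)$ is a positive contraction of rank at most $n^k$.
\bx

The {\it Macaev ideal} consists of the compact operators whose singular values satisfy $\sum_js_j/j<\infty$. It contains every Schatten class $\mathcal{S}_p$ with $p<\infty$.

\begin{thm}\label{macaev}
Let $A$ be a row contraction on an infinite dimensional space, and suppose each $I-A_i^*A_i$ is in the Macaev ideal. Then $A$ is not stable. Hence $A$ has a non-trivial invariant subspace if it is not a Cuntz contraction. If $A$ is completely non-coisometric, then all the conclusions of Theorem~\ref{main} hold.
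\end{thm}

\Prf
The positive operator $C=I-\Psi(I)$ is in the Macaev ideal, and $I-\Psi^\infty(I)=\sum_{k\geq0}\Psi^k(C)$. By Lemma~\ref{decay},
\[
\sum_{k\geq0}\|\Psi^k(C)\|\leq\sum_{j\geq1}s_j\sum_{n^k\geq j}n^{-k}\leq2\sum_{j\geq1}\frac{s_j}{j}<\infty .
\]
So $I-\Psi^\infty(I)$ is compact, and $\Psi^\infty(I)\neq0$. Now apply Corollary~\ref{dichotomy} and Theorem~\ref{main}.
\bx

This covers every pure contraction which is a Macaev class perturbation of a tuple of isometries. The decaying atomic contractions of \cite[Section 5]{Kri} are examples. They also show that a rank one perturbation can change the value of the curvature. Its vanishing is more robust.

\begin{prop}
Let $A$ and $B$ be row contractions with $A_i-B_i\in\mathcal{S}_p$ for all $i$ and some $p<\infty$. Then $A$ is stable if and only if $B$ is stable. If both are pure and have finite curvature, then $\crv(A)=0$ if and only if $\crv(B)=0$.
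\end{prop}

\Prf
One may assume $p\geq1$. Put $C=\frac1n\sum_i(A_i-B_i)^*(A_i-B_i)$, and let $\Psi$ be the map defined by $A$. Lemma~\ref{decay} and H\"older's inequality give $\|\Psi^j(C)\|\leq n^{-j/p}\|C\|_p$. Write $A_w-B_w$ as a telescoping sum, with factors from $B$ on the left of each difference and factors from $A$ on the right. For a unit vector $x$, this gives
\[
\Bigl(\bbE_{|w|=l}\,\bbE_{|g|=m}\|(A_w-B_w)A_gx\|^2\Bigr)^{1/2}\leq\sum_{j\geq m}\|\Psi^j(C)\|^{1/2}.
\]
If $B$ is stable, letting $l\to\infty$ shows that $(\Psi^\infty(I)x,x)^{1/2}$ is at most the right side, which tends to zero as $m\to\infty$. So $A$ is stable. The converse follows by symmetry, and the last statement by Lemma~\ref{curv}.
\bx

\begin{rem}
The argument does not decide whether the conclusions about invariant subspaces in Theorem~\ref{macaev} persist when the operators $I-A_i^*A_i$ are merely compact.
\end{rem}

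%%%%%%%%%%%%%%%%%
\section{Examples}
%%%%%%%%%%%%%%%%%

The first two examples illustrate the scope of the main theorem. The others show that neither of its hypotheses can be omitted.

\begin{eg}
Let $\M\subseteq\H_n\otimes\bbC^r$ be an invariant subspace of infinite codimension whose wandering space $\M\ominus\sum_iL_i\M$ is finite dimensional. The compression $A$ of $L$ to $\M^\perp$ is pure and has finite pure rank. For $x\in\M^\perp$, the vector $P_\M L_ix$ lies in the wandering space. So $I-A_i^*A_i=P_{\M^\perp}L_i^*P_\M L_i|_{\M^\perp}$ has finite rank. By Theorem~\ref{macaev} and Lemma~\ref{curv}, $\crv(A)>0$ and $A$ generates a hyper-reflexive copy of $\fL_n$. This is unlike the one variable theory, where the compression of the shift to $H^2\ominus\phi H^2$ is annihilated by the inner function $\phi$.
\end{eg}

\begin{eg}
Positive curvature does not produce an isometric part. Given $0<\eps<1$, choose words $t_1,t_2,\ldots$ with $\sum_j(j+1)n^{-|t_j|}<\eps$, in such a way that every non-empty word has infinitely many of the $t_j$ among its powers. Let $\M$ be the closed span of the vectors $\xi_{wt_ju}$ with $w\in\F_n$, $j\geq1$ and $|u|\leq j$. The compression $A$ of $L$ to $\M^\perp$ is pure and has pure rank one. Among the words of any one length, the proportion lying in $\M$ is less than $\eps$. Hence $\crv(A)\geq1-\eps$, and Theorem~\ref{main} applies.

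However, $\|A_{t_j}x\|\leq\|(I-Q_{j+1})x\|$ for every $x\in\M^\perp$. So the powers of $A_w$ tend strongly to zero for every non-empty word $w$. Thus no restriction of $A$ to a non-zero invariant subspace is similar to a tuple of isometries, and the theorem cannot be obtained by finding such a restriction.
\end{eg}

\begin{eg}
Read \cite{Read} constructed isometries with orthogonal ranges which generate $\B(\H)$ as a \wot-closed algebra; see also \cite{Dav}. They form a Cuntz contraction which is not stable and has no non-trivial invariant subspace. So absolute continuity cannot be dropped from Theorem~\ref{main}, and Cuntz contractions must be excepted in Corollary~\ref{dichotomy} and Theorem~\ref{macaev}.
\end{eg}

The curvature invariant and the Euler characteristic were both put forward in \cite{Kri} as measures of freeness. The last result shows that only the first one guarantees invariant subspaces.

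\begin{thm}\label{transitive}
For every $n\geq2$ there is a pure contraction $A$ of pure rank one, with $\chi(A)=1$ and $\crv(A)=0$, which has no non-trivial invariant subspace.
\end{thm}

\Prf
The construction takes place on the Hardy space $H^2$, where $\hat g(k)$ denotes the $k$th Taylor coefficient of $g$. Fix a unit vector $\psi\in H^2$ which does not extend analytically to a neighbourhood of the closed disc. Choose a map $l\mapsto(\iota(l),\pi(l))$ from the positive integers to $\{2,\ldots,n\}\times\{0,1,2,\ldots\}$ which takes every value infinitely often and satisfies $\pi(l)\leq l$. Let $B_1=S$ be multiplication by $z$. With $\eps=(8n)^{-1/2}$, define
\[
B_ig=\eps\Bigl((g,\psi)1+\sum_{\iota(l)=i}2^{-l^2}\hat g(\pi(l))z^{l^2}\Bigr)\qquad(2\leq i\leq n).
\]

First, $B$ is similar to a pure contraction of pure rank one. Minkowski's inequality gives $\sum_{k\geq0}\|B_i^*S^{*k}g\|^2\leq4\eps^2\|g\|^2$ for $i\geq2$. Let $P$ be the projection onto the constants, and put $\Gamma_m=\sum_{|w|<m}B_wPB_w^*$. Every word has the form $1^k$, or $1^kiw$ with $i\geq2$. Therefore
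\[
\Gamma_m\leq I+\sum_{k\geq0}\sum_{i\geq2}S^kB_i\Gamma_mB_i^*S^{*k}\leq\bigl(1+\tfrac12\|\Gamma_m\|\bigr)I .
\]
So $\Gamma_m$ increases to an operator $\Gamma$ with $I\leq\Gamma\leq2I$ and $\Gamma=P+\sum_iB_i\Gamma B_i^*$. The operators $A_i=\Gamma^{-1/2}B_i\Gamma^{1/2}$ satisfy
\[
I-\Phi^m(I)=\Gamma^{-1/2}\Gamma_m\Gamma^{-1/2}.
\]
Hence $A$ is a pure contraction of pure rank one.

Next, the vectors $B_w1$ are linearly independent. A finite linear relation $\sum c_wB_w1=0$ can be written as
\[
\sum_kc_{1^k}z^k+\sum_k\sum_{i\geq2}z^kB_ig_{k,i}=0,\qquad\text{where}\quad g_{k,i}=\sum_wc_{1^kiw}B_w1 .
\]
Only finitely many $k$ occur. For each of these and all large $l$, the coefficient of $z^{l^2+k}$ on the left is $\eps2^{-l^2}\hat g_{k,\iota(l)}(\pi(l))$. So every $g_{k,i}$ is zero, and then every $c_{1^k}$ is zero. The relations $g_{k,i}=0$ involve shorter words, so by induction all the $c_w$ vanish. Thus $\rk\Gamma_m=(n^m-1)/(n-1)$ and $\chi(A)=1$.

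Finally, let $\N$ be a non-zero invariant subspace for $B$. By Beurling's theorem, $\N=\phi H^2$ with $\phi$ inner. The function $B_2\phi\in\N$ is non-zero and is analytic for $|z|<2$. Its inner factor is therefore a finite Blaschke product, and so is $\phi$. Hence every function in $\N^\perp$ is analytic on a neighbourhood of the closed disc. If $\phi$ had a zero $\lambda$, then the kernel function $k_\lambda=(1-\bar\lambda z)^{-1}$ would lie in $\N^\perp$, and so would
\[
B_2^*k_\lambda=\eps\Bigl(\psi+\sum_{\iota(l)=2}2^{-l^2}\bar\lambda^{l^2}z^{\pi(l)}\Bigr).
\]
The sum on the right is entire, which contradicts the choice of $\psi$. So $\phi$ is constant and $\N=H^2$. Thus $A$ has no non-trivial invariant subspace, and $\crv(A)=0$ by Corollary~\ref{positive}.
\bx

\begin{rem}
This example realizes the extreme case $\crv(A)=0$, $\chi(A)=1$ asked about in \cite{Kri}. Taken with Corollary~\ref{positive}, it shows exactly how far the two invariants decide the invariant subspace problem for row contractions of finite pure rank. Positive curvature always gives invariant subspaces. At curvature zero there may be none, even when the Euler characteristic is as large as possible.
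\end{rem}

\bigskip

\noindent 2020 {\it Mathematics Subject Classification.} 47A13, 47A15, 47L45, 47L75.

\end{document}
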